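\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\At}{At}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Well-pointed Coalgebras: The Exact Criterion for Set Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

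\begin{abstract}
For functors preserving intersections, Ad\'amek, Milius, Moss and Sousa
described the final coalgebra as the set of all well-pointed coalgebras,
and the initial algebra as the set of the well-founded ones among them.
We determine precisely the set functors for which these descriptions are
correct. Let $\kappa$ be the least size of a set in which the functor
fails to preserve a nonempty intersection. The first description is
correct iff the final coalgebra has fewer than $\kappa$ elements, and the
second iff there are fewer than $\kappa$ well-founded, well-pointed
coalgebras. The existence of the final coalgebra need not be assumed: it
follows when the well-pointed coalgebras form a set $T$ with
$2^{|T|}<\kappa$. The optimal bound $|T|<\kappa$ suffices under a weak
set-theoretic hypothesis, which follows from GCH and also from the
absence of weakly compact cardinals in $L$.
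\end{abstract}

\maketitle

\section{Introduction}

A final coalgebra for a functor $H$ collects the behaviours of all systems
of type $H$. One would like each behaviour to be represented by a single
canonical system, as a language is represented by its minimal automaton.
Ad\'amek, Milius, Moss and Sousa~\cite{AMMS} made this into a general
theorem. They call a coalgebra with a chosen state \emph{well-pointed} if
it has no proper quotient and no proper subcoalgebra containing that
state. For functors preserving (wide) intersections they proved
\begin{align}
\text{final coalgebra}&=\text{all well-pointed coalgebras},\label{nu}\\
\text{initial algebra}&=\text{all well-founded, well-pointed coalgebras},
\label{mu}
\end{align}
where the left-hand side exists iff the right-hand side, taken up to
isomorphism, is a set.

The hypothesis excludes the filter and ultrafilter functors, reduced
powers, and the continuation monad. Gumm~\cite{Gu} showed that a state of
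a coalgebra for the filter functor need not lie in a least subcoalgebra,
and the later work on reachable and minimal coalgebras known to us retains
the hypothesis~\cite{WMKD,Wi,AMM}. Preservation properties of $H$ have also
been matched with properties of the class of \emph{all} its coalgebras,
see Gumm and Schr\"oder~\cite{GS}. Results of that kind do not decide
whether \eqref{nu} holds, because a defect of a coalgebra can disappear
when equivalent states are merged. For instance, \eqref{nu} is true for
the ultrafilter functor.

In this paper we find the exact range of \eqref{nu} and \eqref{mu} for set
functors. It is governed by one cardinal, the \emph{threshold} $\kappa$ of
$H$. This is the least size of a set having a family of subsets whose
intersection is nonempty and is not preserved by $H$. If there is no such
set we put $\kappa=\infty$, which is the case treated in~\cite{AMMS}. Let
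$T$ and $I$ be the right-hand sides of \eqref{nu} and \eqref{mu}. We prove
the following.
\begin{enumerate}[(1)]
\item A final coalgebra $\nu H$ consists of all well-pointed coalgebras
iff $|\nu H|<\kappa$. If $H$ has no final coalgebra, then its class-sized
final coalgebra consists of all well-pointed coalgebras iff
$\kappa=\infty$ (Theorem~\ref{T-final}).
\item $I$ is an initial algebra iff it is a set with $|I|<\kappa$
(Theorem~\ref{T-init}; see Remark~\ref{R-empty} for the role of
$H\emptyset$).
\item If $T$ is a set with $2^{|T|}<\kappa$, then $T$ is a final
coalgebra. Under a weak set-theoretic hypothesis $(\dagger)$, $T$ is a
final coalgebra iff it is a set with $|T|<\kappa$ (Theorem~\ref{T-exist}
and Corollary~\ref{C-exact}).
\end{enumerate}
Only the last sentence goes beyond ZFC. The hypothesis $(\dagger)$ follows
from GCH, and its failure has large cardinal strength. We do not know
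whether it can be removed.

The main point of (1) is necessity. Given one intersection that is not
preserved, we must produce a \emph{behaviour} with no well-pointed
realization. For this we need many states none of which can be reached
from another. We obtain them by embedding a given simple coalgebra into
the final one with a marker inserted after each step. The difficulty in
(3) is different: $H$ is unrestricted on large sets, and we have to show
that large coalgebras exhibit no behaviours beyond those of the small
ones.

The last section gives examples. They include a concrete functor for which
\eqref{nu} is equivalent to the continuum hypothesis, and one showing that
the inequalities in (2) and (3) must be strict. We also show that the
necessity in (1) fails for two-sorted sets, and we prove a labelled
version of it for varieties with a zero object.

\section{Supports and behaviours}

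This section collects standard material and fixes notation. The threshold
is the only new notion.

\subsection{Supports}

\begin{assumption}\label{ASS}
Until Subsection~\ref{S-var}, $H$ is a set functor preserving finite
intersections. In particular it preserves injections, and for
$S\subseteq X$ we regard $HS$ as a subset of $HX$.
\end{assumption}

For final coalgebras this is no restriction. By a theorem of
Trnkov\'a~\cite{Tr}, every set functor agrees on nonempty sets and maps
with a functor preserving finite intersections, its \emph{Trnkov\'a
closure}. The two functors have the same nonempty coalgebras.

\begin{definition}
A subset $S\subseteq X$ \textbf{supports} $t\in HX$ if $t\in HS$. The
\textbf{norm} of $t$ is the least cardinality of a support. We call $t$
\textbf{principal} if it has a least support, which is then denoted by
$\supp t$.
\end{definition}

\begin{remark}\label{R-supp}
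We use the following facts throughout.
\begin{enumerate}[(a)]
\item The supports of $t$ are closed under finite intersections. Hence $t$
is principal as soon as some support contains only finitely many supports.
\item If $S$ supports $t$ and $f\colon X\to Y$, then $f[S]$ supports
$Hf(t)$, and $Hf(t)$ depends only on the restriction of $f$ to $S$.
\item If $f$ is injective on a support $S$ of $t$, we call $Hf(t)$ a
\emph{copy} of $t$. A set $Z$ then supports $Hf(t)$ iff $Z\cap f[S]$ does,
that is, iff $S\cap f^{-1}[Z]$ supports $t$. Thus a copy has the same norm
as $t$. It is principal iff $t$ is, and then $\supp Hf(t)=f[\supp t]$.
\end{enumerate}
\end{remark}

\begin{definition}
The \textbf{threshold} $\kappa$ of $H$ is the least norm of a
non-principal element. If all elements are principal, then
$\kappa=\infty$. For a class $C$ we write $|C|<\kappa$ if all subsets of
$C$ have cardinality less than $\kappa$, and $|C|\geq\kappa$ otherwise.
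\end{definition}

By Remark~\ref{R-supp}(a) the threshold is infinite. The next lemma shows
that it is the cardinal described in the introduction, and in particular
that it does not depend on $H\emptyset$.

\begin{lemma}\label{L-thr}
$H$ preserves all nonempty intersections of subsets of a set $X$ iff
$|X|<\kappa$.
\end{lemma}

\begin{proof}
If $|X|<\kappa$, every element of $HX$ is principal. An element lying in
all $HX_i$ therefore lies in $H(\bigcap X_i)$.

If $|X|\geq\kappa$, then $HX$ contains a non-principal element $t$. Let $C$
be the intersection of its supports, and choose $x\in X$. The sets
$S\cup\{x\}$, where $S$ supports $t$, have the nonempty intersection
$C\cup\{x\}$. This set contains at most two supports of $t$, so by
Remark~\ref{R-supp}(a) it does not support $t$.
\end{proof}

\begin{lemma}[Koubek~\cite{Ko}]\label{L-Kou}
If $t$ has infinite norm $\sigma$ and $|X|=\sigma$, then $HX$ contains more
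than $\sigma$ copies of $t$.
\end{lemma}

\begin{proof}
By a theorem of Sierpi\'nski~\cite{Sie}, $X$ has $\sigma^+$ subsets of
cardinality $\sigma$ whose pairwise intersections have cardinality less
than $\sigma$. Each of them supports a copy of $t$. These copies are
distinct, since none has norm less than $\sigma$.
\end{proof}

\subsection{The class of all behaviours}

A coalgebra is \emph{simple} if it has no proper quotient; equivalently,
every homomorphism with this domain is injective. Coalgebras are always
carried by sets, with one exception. Extend $H$ to classes by letting $HC$
be the union of all $HS$ for subsets $S$ of $C$. By the theorem of Aczel
and Mendler~\cite{AM}, see also~\cite{AMV}, there is a class $\Omega$ with
a bijection $\Omega\to H\Omega$ such that every coalgebra has a unique
homomorphism into $\Omega$, and $\Omega$ is the union of the images of
these homomorphisms.

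\begin{notation}
We identify $\Omega$ with $H\Omega$, so that elements of $\Omega$ have
supports in $\Omega$. A homomorphism from $(B,b)$ to $\Omega$ is thus a map
$h$ with $h(y)=Hh(b(y))$. By a \emph{subcoalgebra} of $\Omega$ we mean a
\emph{set} $D\subseteq\Omega$ with $D\subseteq HD$.
\end{notation}

Subcoalgebras of $\Omega$ are closed under unions and finite
intersections, and if $D$ is one, then so is every set between $D$ and
$HD$. Every subset of $\Omega$ is contained in a subcoalgebra. Up to
isomorphism, the subcoalgebras of $\Omega$ are precisely the simple
coalgebras. Finally, $H$ has a final coalgebra iff $\Omega$ is a set, and
then $\nu H=\Omega$.

\begin{notation}
We denote by $T$ the class of all $x\in\Omega$ that lie in a least
subcoalgebra $\gen x$.
\end{notation}

The map $x\mapsto(\gen x,x)$ is a bijection between $T$ and the
well-pointed coalgebras up to isomorphism. Indeed, a well-pointed
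coalgebra is simple, so it is, in a unique way, a subcoalgebra of $\Omega$
that is minimal among those containing its point. By closure under finite
intersections it is the least one. The converse is clear. Thus \eqref{nu}
is the statement $\Omega=T$. When it holds, the coalgebra structure is the
one given in~\cite[Section~3.3]{AMMS}: the element $(A,a,x)$ is sent to
$Hh(a(x))$, where $h\colon A\to T$ is the unique homomorphism.

\begin{lemma}\label{L-small}\leavevmode
\begin{enumerate}[\rm(a)]
\item Every subcoalgebra $D$ of $\Omega$ with $|D|<\kappa$ is contained in
$T$.
\item If $X\subseteq T$ is a set with $|X|<\kappa$, then $HX\subseteq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All elements of $D\subseteq HD$ are principal. Hence $\gen x$ is
obtained by closing $\{x\}$ under $y\mapsto\supp y$.

(b) Every $x\in HX$ is principal, and
$\gen x=\{x\}\cup\bigcup_{y\in\supp x}\gen y$.
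\end{proof}

\begin{notation}
The initial chain of $H$ is the increasing chain of subcoalgebras of
$\Omega$ given by $M_0=\emptyset$, $M_{j+1}=HM_j$, and unions at limit
ordinals. We put
\[M=\bigcup_j M_j\qquad\text{and}\qquad I=T\cap M.\]
\end{notation}

Since $H$ preserves injections, it has an initial algebra iff this chain
converges~\cite{TAKR}, that is, iff $M$ is a set. Then $\mu H=M=HM$.

A subcoalgebra $A$ of $\Omega$ is \emph{well-founded} if $A$ is the only
fixed point of the operator $S\mapsto A\cap HS$ on its subsets,
see~\cite[Section~2.1]{AMMS}. By induction, the $j$-th iterate of this
operator, starting from $\emptyset$, is $A\cap M_j$. So $A$ is
well-founded iff $A\subseteq M$. Consequently $I$ is the class of
well-founded, well-pointed coalgebras, and \eqref{mu} is the statement
$M=I$.

\section{Final coalgebras and initial algebras}

In the first two subsections we assume $\kappa\neq\infty$ and fix a
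non-principal element $t$ of norm $\kappa$.

\subsection{Wide layers}

For a subcoalgebra $D$, no state in $HD\setminus D$ can be reached from
another such state. If there are enough of them, they support an element
outside $T$.

\begin{lemma}\label{L-wide}
If $D$ is a subcoalgebra of $\Omega$ with $|HD\setminus D|\geq\kappa$, then
$HHD\not\subseteq T$.
\end{lemma}

\begin{proof}
Choose $X\subseteq HD\setminus D$ of cardinality $\kappa$ and a copy
$x\in HX$ of $t$. Suppose that $x\in T$. Then $S_0=\gen x\cap X$ supports
$x$. For every support $S\subseteq X$ of $x$, the set $D\cup S\cup\{x\}$ is
a subcoalgebra, and so $S_0\subseteq S\cup\{x\}$. Hence $S_0$ and
$S_0\setminus\{x\}$ are the only possible supports of $x$ inside $S_0$.
This makes $x$ principal, a contradiction.
\end{proof}

\begin{lemma}\label{L-chain}
If $|M|\geq\kappa$, then $M\not\subseteq T$.
\end{lemma}

\begin{proof}
Let $j$ be the least ordinal with $|M_j|\geq\kappa$. If $j=k+1$, put
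$D=M_k$. Then $|D|<\kappa\leq|HD|$. If $j$ is a limit ordinal, put $D=M_j$.
This is the union of a well-ordered chain of sets of cardinality less than
$\kappa$, so $|D|=\kappa$, and $|HD|>\kappa$ by Lemma~\ref{L-Kou}. In both
cases Lemma~\ref{L-wide} applies, and $HHD\subseteq M$.
\end{proof}

\subsection{A thin copy of a coalgebra}

It remains to treat the case where $\Omega$ is large although $M$ is
small. We first construct a marker, an operation $s$ on $\Omega$ with
parameters in $M$ from whose value the argument can be read off.

\begin{lemma}\label{L-mark}
Let $|M|<\kappa\leq|\Omega|$. Then there are a set $K\subseteq M$ and an
element $u\in H(K+\{*\})$ with the following properties. For $y\in\Omega$
let $s(y)\in\Omega$ be the image of $u$ under the map that fixes $K$ and
sends $*$ to $y$. Then
\begin{enumerate}[\rm(i)]
\item for $y\notin K$, the element $s(y)$ is principal with
$\supp s(y)=K\cup\{y\}$, and
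\item no element of $K$ is supported by a set of values of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H1\neq H\emptyset$, take $K=\emptyset$ and any
$u\in H\{*\}\setminus H\emptyset$. So assume $H1=H\emptyset$, and denote
this set by $C$. Thus $C=M_1\subseteq M=HM$.

(a) We show that $HC\neq C$. Assume the contrary, and let $A$ be any
subcoalgebra of $\Omega$. Writing $!$ for maps into $1$, define
$h\colon A\to C$ by $h(x)=H!(x)$. The element $Hh(x)$ lies in
$HC=H\emptyset$, so it is fixed by $H!$. Therefore
\[Hh(x)=H!(Hh(x))=H!(x)=h(x).\]
So $h$ is a homomorphism into $\Omega$, and hence it is the inclusion map.
This gives $\Omega\subseteq C\subseteq M$, contrary to $|M|<|\Omega|$.

(b) Choose $x\in HC\setminus C$. It is principal because $|C|<\kappa$.
Since $H1=H\emptyset$, its least support has at least two elements. Write
it as $P\cup\{*\}$ with $P\neq\emptyset$ and $*\notin P$. If $P$ is
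infinite we may assume $|C\setminus P|\geq|P|$, after replacing $x$ by a
copy.

For $y\in\Omega\setminus P$ let $w(y)$ be the copy of $x$ obtained by
replacing $*$ with $y$. Then $\supp w(y)=P\cup\{y\}$. Hence $w$ is
injective, and its values lie outside $C$. It follows that the elements
$w^n(y)$, for $y\in C\setminus P$ and $n\in\nn$, are pairwise distinct.
They all lie in $M$. The set
\[F=\{w^{3n}(y): y\in C\setminus P,\ n\in\nn\}\]
has at least $|P|$ elements and is disjoint from $w^2[F]$.

(c) Choose $K\subseteq w^2[F]$ with $|K|=|P|$, and let $u$ be a copy of $x$
with least support $K+\{*\}$. Then (i) is clear. For (ii), an element of
$K$ has the form $w(e)$ with $e=w(f)$ and $f\in F$. All its supports
contain $e$, so it is enough to see that $e$ is not a value of $s$. Every
$s(y)$ is supported by $K\cup\{y\}$. But $\supp e=P\cup\{f\}$ is disjoint
from $K$ and has at least two elements.
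\end{proof}

\begin{proposition}\label{P-thin}
If $|M|<\kappa\leq|\Omega|$, then some subcoalgebra $D$ of $\Omega$
satisfies $|HD\setminus D|\geq\kappa$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L-Kou} there is a set $Y\subseteq\Omega$ consisting of
$\kappa$ copies of $t$. Let $A$ be a subcoalgebra containing $Y$, and let
$K$, $u$, $s$ be as in Lemma~\ref{L-mark}.

(a) Define a coalgebra on $A+A+M$ by
\[
\inj_1(x)\mapsto H\inj_2(x),\qquad
\inj_2(x)\mapsto Hk_x(u),\qquad
\inj_3(x)\mapsto H\inj_3(x),
\]
where $k_x$ acts on $K$ as $\inj_3$ and sends $*$ to $\inj_1(x)$. Its
homomorphism into $\Omega$ is the inclusion on $M$. The other two
components $\varphi,\psi\colon A\to\Omega$ therefore satisfy
\begin{equation}\label{thin}
\varphi(x)=H\psi(x)\qquad\text{and}\qquad\psi(x)=s(\varphi(x)).
\end{equation}
The image $D=\varphi[A]\cup\psi[A]\cup M$ is a subcoalgebra of $\Omega$.

(b) We prove that $\varphi$ and $\psi$ are injective. By \eqref{thin},
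$\varphi(x)$ is supported by $\psi[A]$, which is a set of values of $s$.
Thus $\varphi(x)\notin K$ by (ii), and then (i) shows that $\psi(x)$ is
principal with
\[\supp\psi(x)=K\cup\{\varphi(x)\}.\]
Consequently $\varphi$ and $\psi$ have the same kernel. Write
$\psi=m\cdot e$ with $e$ surjective and $m$ injective. If $e(x)=e(x')$,
then $\varphi(x)=\varphi(x')$, which by \eqref{thin} says
$Hm(He(x))=Hm(He(x'))$. Hence $He(x)=He(x')$. So the codomain of $e$
carries a coalgebra structure making $e$ a homomorphism. Since $A$ is
simple, $e$ is injective.

(c) By (b) and \eqref{thin}, $\varphi[Y]$ consists of $\kappa$ copies of
$t$. These are non-principal, so $\varphi[Y]$ is disjoint from $\psi[A]$.
By Lemma~\ref{L-Kou}, the set $H(\varphi[Y])\subseteq HD$ contains at least
$\kappa$ copies of $t$. No such copy $z$ lies in $D$. Indeed, $z\notin M$
because the norm of $z$ exceeds $|M|$, and $z\notin\psi[A]$ because $z$ is
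non-principal. If $z$ were in $\varphi[A]$, it would be supported by the
disjoint sets $\psi[A]$ and $\varphi[Y]$, and hence by $\emptyset$.
\end{proof}

\subsection{Final coalgebras}

\begin{theorem}\label{T-final}
For every set functor $H$,
\[\Omega=T\qquad\text{iff}\qquad|\Omega|<\kappa.\]
In other words:
\begin{enumerate}[\rm(a)]
\item If $H$ has a final coalgebra, then $\nu H$ consists of all
well-pointed coalgebras iff $H$ preserves all nonempty intersections of
subsets of $\nu H$.
\item If $H$ has no final coalgebra, then $\Omega$ consists of all
well-pointed coalgebras iff $H$ preserves all nonempty intersections.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to the Trnkov\'a closure changes none of $\Omega$, $T$ and
$\kappa$. If $|\Omega|<\kappa$, then $\Omega=T$ by Lemma~\ref{L-small}(a).
Let $|\Omega|\geq\kappa$. If $|M|\geq\kappa$, then $\Omega\neq T$ by
Lemma~\ref{L-chain}. If $|M|<\kappa$, then $\Omega\neq T$ by
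Proposition~\ref{P-thin} and Lemma~\ref{L-wide}. Lemma~\ref{L-thr} gives
the reformulations (a) and (b).
\end{proof}

\subsection{Initial algebras}

Here the criterion can be tested on the well-pointed coalgebras
themselves.

\begin{theorem}\label{T-init}
The following conditions are equivalent:
\[\text{\rm(1)}\ \ M=I,\qquad\quad\text{\rm(2)}\ \ |M|<\kappa,\qquad\quad
\text{\rm(3)}\ \ |I|<\kappa.\]
Thus the well-founded, well-pointed coalgebras form an initial algebra iff
they form a set $I$ and $H$ preserves all nonempty intersections of
subsets of $I$.
\end{theorem}

\begin{proof}
Lemma~\ref{L-chain} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)
holds since $I\subseteq M$. Assuming (3), we prove $M_j\subseteq I$ by
induction. Only the successor step needs an argument. If $M_j\subseteq I$,
then $|M_j|<\kappa$, and so $M_{j+1}\subseteq T$ by
Lemma~\ref{L-small}(b).
\end{proof}

\begin{remark}\label{R-empty}
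Unlike well-pointedness, well-foundedness depends on $H\emptyset$. For an
arbitrary set functor $H$ the situation is as follows. If
$H\emptyset=\emptyset$, then $\mu H=\emptyset$ and no pointed coalgebra is
well-founded. Otherwise $H$ has the same algebras as its Trnkov\'a
closure, see~\cite[Section~2.3]{AMMS}, and Theorem~\ref{T-init} applies to
$H$ with well-foundedness understood with respect to that closure.
\end{remark}

\section{Existence of the final coalgebra}

Theorem~\ref{T-final} refers to the size of $\Omega$. We now show that it
is enough to count the well-pointed coalgebras.

A regular cardinal $\lambda$ has the \emph{tree property} if every tree of
height $\lambda$ whose levels have cardinality less than $\lambda$ has a
branch of length $\lambda$. Consider the hypothesis
\begin{equation*}
\text{for infinite $\theta$, no regular $\lambda$ with
$\theta^{+\omega}<\lambda\leq2^\theta$ has the tree property.}\tag{$\dagger$}
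\end{equation*}
It holds vacuously under GCH. It also holds if $L$ has no weakly compact
cardinal, because by a theorem of Silver every uncountable regular
cardinal with the tree property is weakly compact in $L$, see~\cite{Mi}.

\begin{theorem}\label{T-exist}
Let $H$ be a set functor whose well-pointed coalgebras form a set $T$ with
$|T|<\kappa$. Then $T$ is a final coalgebra in each of the following
cases:
\begin{enumerate}[\rm(a)]
\item $2^{|T|}<\kappa$;
\item $2^\rho<\kappa$ for some infinite regular cardinal $\rho$ exceeding
the norms of all elements of $HT$;
\item $(\dagger)$ holds.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{T-final} this yields an exact criterion.

\begin{corollary}\label{C-exact}
Assume $(\dagger)$. The well-pointed coalgebras of a set functor $H$ form
a final coalgebra iff they form a set $T$ and $H$ preserves all nonempty
intersections of subsets of $T$.
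\end{corollary}

The rest of this section is the proof of Theorem~\ref{T-exist}.

\subsection{The first new behaviour}

We locate the first stage at which a large coalgebra differs from all the
small ones. The equivalences $\sim_j$ below are the familiar
approximations of behavioural equivalence by the terminal chain,
cf.~Ad\'amek and Koubek~\cite{AK}.

\begin{proposition}\label{P-first}
Suppose that $T$ is a set, $|T|<\kappa$ and $T\neq\Omega$. Then there are
an infinite cardinal $\theta\leq|T|$ with $|H\theta|=\theta$, a limit
ordinal $i$ with $|i|\leq\theta$, and surjections $r_j\colon Q\to Q_j$
$(j<i)$ with $|Q_j|\leq\theta$, such that:
\begin{enumerate}[\rm(i)]
\item The kernels of the $r_j$ decrease, and their intersection is
equality. In particular $|Q|\leq2^\theta$.
\item For every infinite cardinal $\sigma<\kappa$, some $v\in HQ$ has no
approximation of norm at most $\sigma$. Here an \emph{approximation} of $v$
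is an element $v^*\in HQ$ with $Hr_j(v^*)=Hr_j(v)$ for all $j<i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $N$ be the union of all subcoalgebras of $\Omega$ of cardinality
less than $\kappa$. By Lemma~\ref{L-small}(a), $N\subseteq T$. Put
$\theta=|N|$. By Lemma~\ref{L-small}(b) also $HN\subseteq T$. So $HN$ is a
subcoalgebra of cardinality less than $\kappa$, which proves $HN=N$. Since
$\Omega\neq\emptyset$, we have $H1\neq\emptyset$. There is thus a
one-element coalgebra, and $N\neq\emptyset$. Choose a subcoalgebra $A$
properly containing $N$.

(b) Define equivalences $\sim_j$ on $A$, with quotient maps
$p_j\colon A\to Q_j$, as follows. The relation $\sim_0$ merges everything,
\[x\sim_{j+1}y\qquad\text{iff}\qquad Hp_j(x)=Hp_j(y),\]
and at limit ordinals we take intersections. This sequence decreases. If
$\sim_j$ equals $\sim_{j+1}$, then $p_j$ is a homomorphism, and so it is
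injective because $A$ is simple. As this happens eventually, there is a
least $i$ with $p_i[N]\neq Q_i$.

Clearly $i\neq0$. If $p_j$ maps $N$ onto $Q_j$, then $Hp_j$ maps $HN=N$
onto $HQ_j$, and so $p_{j+1}$ maps $N$ onto $Q_{j+1}$. Hence $i$ is a limit
ordinal.

For $j<i$ the map $p_j$ is not injective, since $p_j[N]=Q_j$ and $N\neq A$.
So $\sim_j$ and $\sim_{j+1}$ differ. They differ on $N$ as well, because
every class of $\sim_{j+1}$ meets $N$. We obtain a strictly decreasing
sequence of length $i$ of subsets of $N\times N$. Thus $\theta$ is infinite
and $|i|\leq\theta$. Put $Q=Q_i$, and define $r_j$ for $j\leq i$ by
$r_j\cdot p_i=p_j$. Then (i) holds.

(c) Choose a section $n\colon Q\to A$ of $p_i$ and a point
$z\in Q\setminus p_i[N]$. Suppose that (ii) fails for $\sigma$. For every
$y\in Q$ choose an approximation $b(y)$ of $Hp_i(n(y))$, together with a
support of $b(y)$ of cardinality at most $\sigma$. Closing $\{z\}$ under
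these supports gives a coalgebra $(B,b)$ with $z\in B\subseteq Q$ and
$|B|\leq\sigma$. Since $\sigma<\kappa$, its homomorphism $h$ into $\Omega$
takes values in $N$.

We prove by induction that $p_j\cdot h$ agrees with $r_j$ on $B$ for all
$j\leq i$. The case $j=0$ and the limit steps are clear. For the successor
step let $y\in B$. Then
\[Hp_j(h(y))=H(p_j\cdot h)(b(y))=Hr_j(b(y))=Hr_j(Hp_i(n(y)))=Hp_j(n(y)).\]
This says $h(y)\sim_{j+1}n(y)$, that is, $p_{j+1}(h(y))=r_{j+1}(y)$. For
$j=i$ we get $z=p_i(h(z))\in p_i[N]$, a contradiction.
\end{proof}

\subsection{Short approximations}

In this subsection $\theta<\kappa$ is an infinite cardinal with
$|H\theta|=\theta$, and $\rho$ is the least infinite regular cardinal
exceeding the norms of all elements of $H\theta$.

\begin{lemma}\label{L-arith}
We have $\rho\leq\theta$ and $\theta^{<\rho}=\theta$.
\end{lemma}

\begin{proof}
Let an element of $H\theta$ have infinite norm $\sigma$. It is principal,
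so every subset of $\theta$ of cardinality $\sigma$ is the least support of
one of its copies. Hence $\theta^\sigma\leq|H\theta|=\theta$. K\"onig's
theorem gives $\sigma<\cf\theta$, and therefore $\rho\leq\cf\theta$.

We show $\theta^\tau=\theta$ for infinite $\tau<\rho$ by induction. If
$\tau$ is regular, then some norm is at least $\tau$, by the minimality of
$\rho$. If $\tau$ is singular, then
$\theta^\tau=(\theta^{<\tau})^{\cf\tau}=\theta$.
\end{proof}

Call an element \emph{short} if its norm is less than $\rho$. Short
elements are principal, and their images are short.

\begin{proposition}\label{P-short}
Assume $(\dagger)$. For every set $X$ with $|X|\leq2^\theta$ and every
$v\in HX$ there is a short $v'\in HX$ such that
\[Hg(v')=Hg(v)\qquad\text{for all $g\colon X\to\theta$.}\]
\end{proposition}

The proof borrows from the theory of indecomposable ultrafilters. The
stabilization of chains of partitions follows Silver~\cite{Sil}, and the
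use of an Ulam matrix follows Kunen and Prikry~\cite{KP}. The additional
difficulty here is that refining a partition in one place may create
support in another.

\begin{proof}
Two short elements of $HX$ with the same images under all maps to $\theta$
are equal: take a map that is injective on the union of their least
supports. So $v'$ is unique if it exists, and then $(Hf(v))'=Hf(v')$ for
every map $f$.

We use induction on $\lambda=|X|$. If $\lambda\leq\theta$, take $v'=v$. So
let $X=\lambda>\theta$. Call a subset of $X$, or a partition of $X$,
\emph{small} if it has fewer than $\lambda$ members. For a small partition
$P$ with quotient map $\pi_P\colon X\to P$ put
\[v_P=(H\pi_P(v))'\qquad\text{and}\qquad S(P)=\supp v_P.\]
Thus $S(P)$ is a set of fewer than $\rho$ pieces of $P$. If a small
partition $P'$ refines $P$, the projection $P'\to P$ takes $v_{P'}$ to
$v_P$. Remark~\ref{R-supp} yields:
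\begin{enumerate}[(P1)]
\item every piece in $S(P)$ contains a piece in $S(P')$;
\item if the projection is injective on $S(P')$, it maps $S(P')$ onto
$S(P)$.
\end{enumerate}

\medskip
(a) \emph{Atoms and lumps.} For small $P$ and a small set $R$, let $P^R$ be
the refinement of $P$ in which the points of $R$ are split off as
singletons. Let $\At(P)$ be the set of all $y$ such that $\{y\}\in S(P^R)$
for some small $R$.

Suppose that a set $R_0$ consists of points that are singleton pieces of
$P^R$, and that it includes every $y$ with $\{y\}\in S(P^R)$. Then $P^R$
refines $P^{R_0}$. Moreover, the projection is injective on $S(P^R)$,
because the singletons in $S(P^R)$ remain singletons and each piece of $P$
contains at most one non-singleton piece of $P^R$. So (P2) applies.

Taking the least possible $R_0$, we see that every $y\in\At(P)$ satisfies
$\{y\}\in S(P^{R_y})$ for some set $R_y$ with $|R_y|<\rho$. If $\At(P)$ had
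$\rho$ distinct elements, the union $R$ of their sets $R_y$ would be small,
and by (P1) $S(P^R)$ would contain $\rho$ singletons. Hence
$|\At(P)|<\rho$.

Put $P^\circ=P^{\At(P)}$. Taking $R_0=\At(P)$, we obtain:
\begin{equation}\label{stable}
\text{for small $R\supseteq\At(P)$, the projection is a bijection
$S(P^R)\to S(P^\circ)$.}
\end{equation}
Call a non-singleton piece $B\in S(P^\circ)$ a \emph{lump} of $P$. A lump
is disjoint from $\At(P)$, so the piece of $S(P^R)$ inside it is not a
singleton. Therefore
\begin{equation}\label{lump}
B\setminus R\in S(P^R)\qquad\text{for all small $R\supseteq\At(P)$.}
\end{equation}
In particular, lumps have cardinality $\lambda$.

\medskip
(b) \emph{Every small partition has a small refinement without lumps.} If
$\lambda$ is singular, take the common refinement with a partition of $X$
into $\cf\lambda$ small sets. Now let $\lambda$ be regular. We show that no
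small partition $P$ has a lump $B$. By $(\dagger)$ one of the following
two cases applies.

\smallskip
(b1) \emph{$\lambda$ does not have the tree property.} Take a tree
witnessing this, and for every $\beta<\lambda$ a node $n_\beta$ on level
$\beta$. For $\delta\leq\beta$ let $n_\beta|\delta$ be the node on level
$\delta$ below or equal to $n_\beta$. Let $P_\delta$ be the refinement of
$P^\circ$ in which all $\beta<\delta$ are split off as singletons and the
remaining points $\beta$ are separated according to $n_\beta|\delta$. These
partitions are small, and they become finer as $\delta$ grows.

There is $\delta_0$ such that for all $\delta\geq\delta_0$ the projection
$P_\delta\to P_{\delta_0}$ is injective on $S(P_\delta)$. Otherwise we find
an increasing sequence $(\gamma_\xi)_{\xi<\rho}$ such that no projection
$P_{\gamma_{\xi+1}}\to P_{\gamma_\xi}$ is injective on
$S(P_{\gamma_{\xi+1}})$. This sequence is bounded in $\lambda$, so the
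coarsest common refinement $P_*$ of the $P_{\gamma_\xi}$ is small. Since
$\rho$ is regular, a single $P_{\gamma_\xi}$ separates all the pieces in
$S(P_*)$. By (P2), $S(P_{\gamma_{\xi+1}})$ is the image of $S(P_*)$. So it
projects injectively to $P_{\gamma_\xi}$, a contradiction.

By (P2), each $C\in S(P_{\delta_0})$ contains exactly one piece
$C_\delta\in S(P_\delta)$ for every $\delta\geq\delta_0$. These pieces
decrease with $\delta$, and every member of $S(P_\delta)$ is of this form.
By \eqref{lump} and (P1), for each $\delta\geq\delta_0$ some $C_\delta$ lies
in $B\setminus\delta$. As $\lambda$ is regular, the same $C$ works for
unboundedly many $\delta$. For such $\delta$ the node $n_\beta|\delta$ is
the same for all $\beta\in C_\delta$. These nodes form an unbounded chain,
which gives a branch of length $\lambda$, a contradiction.

\smallskip
(b2) \emph{$\lambda=\chi^+$, where $\chi=\theta^{+n}$ for some $n\in\nn$.}
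Lemma~\ref{L-arith} and Hausdorff's formula give $\chi^{<\rho}=\chi$. For
$A\subseteq B$ let $g_A\colon X\to P^\circ+\{*\}$ send the points of $A$ to
$*$ and every other point to its piece. Put $v_A=(Hg_A(v))'$, and call $A$
\emph{heavy} if $v_A\neq v_\emptyset$. By Remark~\ref{R-supp}(b):
\begin{enumerate}[(P3)]
\item[(P3)] if a small $P'$ refines $P^\circ$, and $A,A'\subseteq B$ are
unions of pieces of $P'$ containing the same members of $S(P')$, then
$v_A=v_{A'}$.
\end{enumerate}
For every small $R$ the set $B\setminus R$ is heavy. Indeed, we may assume
$R\supseteq\At(P)$. By \eqref{stable} and \eqref{lump},
$g_{B\setminus R}$ factors through $P^R$ by a map that is injective on
$S(P^R)$ and takes one of its members to $*$. Thus $*$ lies in
$\supp v_{B\setminus R}$, whereas $P^\circ$ supports $v_\emptyset$.

Choose injections $e_\beta\colon\beta\to\chi$ for $\beta<\lambda$. Given
$\alpha<\lambda$, split the heavy set $\{\beta\in B:\beta>\alpha\}$ off from
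$B$ and divide it according to the value $e_\beta(\alpha)$. This is a small
refinement of $P^\circ$. By (P3) there is a set $E_\alpha\subseteq\chi$ with
$|E_\alpha|<\rho$ such that
\[A_\alpha=\{\beta\in B:\beta>\alpha\text{ and }e_\beta(\alpha)\in E_\alpha\}\]
is heavy. Since $\chi^{<\rho}<\lambda$, there is a set $W$ of $\rho$
ordinals $\alpha$ with the same $E_\alpha$. As the $e_\beta$ are injective,
each point lies in fewer than $\rho$ of the sets $A_\alpha$ with
$\alpha\in W$. The partition $P'$ generated by $P^\circ$ and these sets
therefore has at most $|P^\circ|\cdot\rho^{<\rho}\leq\chi$ pieces. Each of
the fewer than $\rho$ members of $S(P')$ lies in fewer than $\rho$ of the
sets $A_\alpha$. Since $\rho$ is regular, some $A_\alpha$ contains no member
of $S(P')$. By (P3) it is not heavy, a contradiction.

\medskip
(c) \emph{Construction of $v'$.} Call a small partition $P$ \emph{atomic}
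if $S(P)$ consists of singletons. By (b), every small partition has an
atomic refinement. Put $R=\At(\{X\})$. If $P$ is atomic and $R_P$ is the
union of $S(P)$, then (P2), applied to the projection from $P$ to
$\{X\}^{R_P}$, shows that $R_P\subseteq R$.

Fix an atomic refinement $P_1$ of $\{X\}^R$, and let $P$ be any atomic
refinement of $P_1$. Then $\pi_P$ is injective on $R$, and $\pi_P[R]$
supports $v_P$. Hence $v_P=H\pi_P(v')$ for a unique $v'\in HR$. Projecting
to $P_1$ shows that $v'$ does not depend on $P$. It is short because
$|R|<\rho$. Every $g\colon X\to\theta$ has the form $g_0\cdot\pi_P$ for some
such $P$, and then
\[Hg(v')=Hg_0(v_P)=Hg_0(H\pi_P(v))=Hg(v).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{T-exist}}

Suppose that $T\neq\Omega$, and take the data of
Proposition~\ref{P-first}. In each case we contradict its condition (ii).

In case (a) put $\sigma=2^\theta$. Every $v\in HQ$ is an approximation of
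itself, of norm at most $\sigma$.

In case (c) put $\sigma=\theta$. Since $|Q|\leq2^\theta$ and
$|Q_j|\leq\theta$, the element $v'$ of Proposition~\ref{P-short} is an
approximation of $v$.

In case (b) put $\sigma=2^\rho+\theta$, where $\rho$ is now the cardinal
given in the hypothesis. Let $J\subseteq i$ be cofinal of order type
$\cf i$, and let $v\in HQ$. For $k\in J$ the element $Hr_k(v)$ has a least
support $S_k$, and $|S_k|<\rho$ because $|Q_k|\leq|T|$. For fixed $j\in J$,
the images in $Q_j$ of the sets $S_k$ with $k\geq j$ increase with $k$, by
Remark~\ref{R-supp}(b). Let $W_j$ be their union, and put
\[R=\{y\in Q: r_j(y)\in W_j\text{ for all }j\in J\}.\]
Then $|R|\leq2^\rho$. Indeed, if $\cf i\leq\rho$, then $|W_j|\leq\rho$ for
all $j$, and so $|R|\leq\rho^\rho$. If $\cf i>\rho$, then $|W_j|<\rho$, since
any $\rho$ elements of $W_j$ would lie in the image of a single $S_k$. It
follows that $|R|<\rho$, since any $\rho$ elements of $R$ would be
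separated by a single $r_j$.

Fix a representative of every fibre of every $r_j$. Define $g\colon Q\to Q$
to be the identity on $R$. For $y\notin R$, take the least $j\in J$ with
$r_j(y)\notin W_j$, and let $g(y)$ be the representative of the fibre of
$r_j$ containing $y$. Then $|g[Q]|\leq\sigma$.

Let $k\in J$. If $r_k(y)\in W_k$, then $r_j(y)\in W_j$ for all $j\leq k$ in
$J$, and hence $r_k(g(y))=r_k(y)$. If $r_k(y)\notin W_k$, then $g(y)$ is
determined by $r_k(y)$. Thus $r_k\cdot g=h\cdot r_k$ for a map
$h\colon Q_k\to Q_k$ fixing $W_k\supseteq S_k$ pointwise. This gives
$Hr_k(Hg(v))=Hr_k(v)$. Since $J$ is cofinal, $Hg(v)$ is an approximation of
$v$, and its norm is at most $\sigma$.\qed

\section{Examples}

\subsection{Set functors}

\begin{example}
For an infinite cardinal $\kappa$, let $G_\kappa X$ be the set of all
subsets of $X$ of cardinality at most $\kappa$, where two subsets are
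identified if they differ in fewer than $\kappa$ points. Maps act by direct
images. A set $Z$ supports the class of $A$ iff $|A\setminus Z|<\kappa$.
Hence
\[HX=2\times X\times G_\kappa X\]
has threshold $\kappa$, and the results of~\cite{AMMS} do not apply to it.

The streams $2^\omega$, with third component the class of $\emptyset$, form
a simple coalgebra. So $|\Omega|\geq2^{\aleph_0}$. If $\kappa>2^{\aleph_0}$,
then $G_\kappa(2^\omega)=1$, and this coalgebra is final. By
Theorem~\ref{T-final}, the description \eqref{nu} is correct iff
$\kappa>2^{\aleph_0}$. For $\kappa=\aleph_2$ it is thus equivalent to the
continuum hypothesis.
\end{example}

\begin{example}
For a functor with threshold $\aleph_0$, Theorem~\ref{T-final} says that
\eqref{nu} holds iff there is a finite final coalgebra. This is the case
for the ultrafilter functor, where $\nu H=1$. The continuation monad
$HX=R^{(R^X)}$ with $|R|\geq2$ also has threshold $\aleph_0$: the element of
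$H\nn$ that tests whether a sequence is eventually equal to a given $r\in R$
is supported precisely by the cofinite sets. It has no final coalgebra,
for reasons of cardinality. So some of its behaviours are realized by no
well-pointed coalgebra.
\end{example}

\begin{example}
The strict inequalities in Theorems~\ref{T-init} and~\ref{T-exist} cannot
be weakened. Let $HX$ be the disjoint union of $\nn$ and the power set of
$X$ modulo finite differences. Its threshold is $\aleph_0$. Deleting one
point from any coalgebra leaves a subcoalgebra. Hence the well-pointed
coalgebras are precisely the one-element ones, and
\[|T|=|I|=|H1|=\aleph_0=\kappa.\]
But $|HX|>|X|$ for all $X$, so $H$ has neither a final coalgebra nor an
initial algebra.
\end{example}

\subsection{Varieties}\label{S-var}

The theorem of~\cite{AMMS} is also valid in varieties of algebras. The
necessity in Theorem~\ref{T-final} does not carry over to many-sorted
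varieties.

\begin{example}
On two-sorted sets consider $H(X,Y)=(X+1,\ X^\omega/{\approx})$, where
$\approx$ identifies sequences that are eventually equal. The final
coalgebra is $(\bar\nn,\ \bar\nn^\omega/{\approx})$ with
$\bar\nn=\nn\cup\{\infty\}$. Its subcoalgebras are the pairs $(X,Y)$ such
that $X\cap\nn$ is downward closed and every sequence in $Y$ is eventually
in $X$.

Every element lies in a least subcoalgebra. This is clear in the first
sort. For the class $y$ of a sequence $(x_k)$ it is $(X,\{y\})$, where $X$
contains $n\in\nn$ iff $n\leq x_k<\infty$ for infinitely many $k$, and
contains $\infty$ iff $x_k=\infty$ for infinitely many $k$. So \eqref{nu}
holds. However, $H$ does not preserve the nonempty intersection of the
subobjects $(\{0\}\cup\{n,n+1,\dots\},\emptyset)$ of $\nu H$.
\end{example}

In groups, modules and other varieties with a zero object, preservation of
intersections is necessary once the states may carry labels.

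\begin{proposition}
Let $H$ be an endofunctor preserving monomorphisms on a variety with a zero
object. Then $H$ preserves intersections iff, for every algebra $C$, each
element of each simple coalgebra for $C\times H(-)$ lies in a least
subcoalgebra.
\end{proposition}

\begin{proof}
If $H$ preserves intersections, then so does $C\times H(-)$, and its
subcoalgebras are closed under intersections.

Conversely, let $X_i$ be subalgebras of $X$, and let $t\in HX$ lie in all
$HX_i$. Let $A$ be the coproduct of $X$ and the free algebra on one
generator $x$. Define $a\colon A\to HA$ to be zero on $X$ and to send $x$
to the image of $t$. For $C=A$, the coalgebra
$\gen{\id,a}\colon A\to C\times HA$ is simple, because $\id_A$ factors
through every homomorphism with this domain. The subalgebra $A_i$
generated by $X_i$ and $x$ is a subcoalgebra. Hence the least subcoalgebra
$D$ containing $x$ lies in all $A_i$. Let $\pi\colon A\to X$ be the identity
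on $X$ and send $x$ to zero. Then $\pi[A_i]=X_i$, so $\pi$ maps $D$ into
$\bigcap X_i$. Since $a(x)\in HD$, we conclude that $t=H\pi(a(x))$ lies in
$H(\bigcap X_i)$.
\end{proof}

\section{Conclusion}

For a set functor, the descriptions of the final coalgebra and the initial
algebra by well-pointed coalgebras are correct exactly when the functor
preserves the nonempty intersections of subsets of the object being
described. For the initial algebra it is equivalent to test this on the
well-founded, well-pointed coalgebras. For the final coalgebra it suffices
to test it on a set of cardinality $2^{|T|}$, and under $(\dagger)$ it is
equivalent to test it on $T$.

Two questions remain. The first is whether Corollary~\ref{C-exact} is a
theorem of ZFC. A counterexample would satisfy $|T|<\kappa\leq2^{|T|}$, and
it could only exist in a universe where GCH fails and $L$ has a weakly
compact cardinal. The second is for which varieties the analogue of
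Theorem~\ref{T-final} holds. Vector spaces are the natural case to
consider next.

\end{document}
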